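\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Z}{\mathsf Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bb}{\mathsf b}
\newcommand{\cm}{\mathsf g}
\newcommand{\Sp}{\mathsf S}
\newcommand{\dv}{\operatorname{div}}

\title[Convergence of projected Langevin dynamics]{A Short Proof of Exponential Convergence for Projected Langevin Dynamics}
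\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Sauldubois and Zhang proved that projected Langevin dynamics on a product of tori is well posed for every initial law and converges exponentially fast to the entropic optimal coupling. We give a short and elementary proof of their theorem. Well-posedness comes from a contraction in $L^1$. Convergence comes from a single Lyapunov functional, whose dissipation is bounded below by the Poincar\'e inequality of the flat torus. The proof uses no auxiliary bridges, logarithmic Sobolev inequalities or Schauder estimates, and it needs only $C^1$ data.
\end{abstract}

\maketitle

\section{Introduction}

Consider flat tori $\X=\mathbb T^{d_x}$ and $\Y=\mathbb T^{d_y}$, and put $\Z=\X\times\Y$ and $d=d_x+d_y$. Fix a cost $c:\Z\to\mathbb R$, a parameter $\epsilon>0$, and probability measures $\mu=e^{-U}dx$ on $\X$ and $\nu=e^{-V}dy$ on $\Y$. The entropic optimal transport (EOT) problem is to minimize
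\[
 \int_\Z c\,dP+\epsilon H(P\mid\mu\otimes\nu)
\]
over the couplings $P$ of $\mu$ and $\nu$, where $H$ is relative entropy. We write $\pi$ for its unique solution. To sample from $\pi$, Conforti, Lacker and Pal~\cite{CLP} introduced the projected Langevin dynamics
\begin{equation}\label{eq:PLD}
\left\{
\begin{aligned}
 dX_t&=\bigl(\E[\nabla_xc(X_t,Y_t)\mid X_t]-\nabla_xc(X_t,Y_t)-\epsilon\nabla U(X_t)\bigr)dt+\sqrt{2\epsilon}\,dB^\X_t,\\
 dY_t&=\bigl(\E[\nabla_yc(X_t,Y_t)\mid Y_t]-\nabla_yc(X_t,Y_t)-\epsilon\nabla V(Y_t)\bigr)dt+\sqrt{2\epsilon}\,dB^\Y_t,
\end{aligned}
\right.\tag{PLD}
\end{equation}
driven by a $d$-dimensional Brownian motion $B=(B^\X,B^\Y)$. Let $P_t$ be the law of $Z_t=(X_t,Y_t)$.

The analysis in~\cite{CLP} requires $P_0$ to be a coupling of $\mu$ and $\nu$. On the torus, Feng, Sauldubois and Zhang~\cite[Theorem~1.1]{FSZ} removed this requirement and obtained an exponential rate for every $\epsilon>0$, assuming that $U,V,c$ have H\"older continuous gradients. We reprove their theorem under a slightly weaker hypothesis.

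\begin{assumption}\label{ass}
The functions $U$, $V$ and $c$ are continuously differentiable.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. For each $P_0\in\Pc(\Z)$, equation~\eqref{eq:PLD} has a weak solution, which is unique in law. There are constants $r>0$ and $C<\infty$, depending only on $\X,\Y,c,U,V,\epsilon$, such that
\begin{equation}\label{eq:rate}
 H(P_t\mid\pi)\le C\bigl(1+t^{-1-d/2}\bigr)e^{-rt}\,W_1(P_0,\pi)^2,\qquad t>0.\tag{Rate}
\end{equation}
In particular, for every $\tau>0$ and with $C_\tau=C(1+\tau^{-1-d/2})$,
\[
 H(P_t\mid\pi)\le C_\tau e^{-r(t-\tau)}W_2(P_0,\pi)^2,\qquad t\ge\tau.
\]
\end{theorem}

The proof in~\cite{FSZ} compares $P_t$ with the entropic projection of $\pi$ onto the couplings of the current marginals. This moving bridge is constructed by the implicit function theorem, controlled through Schauder estimates, and shown by compactness to satisfy a uniform projected logarithmic Sobolev inequality.

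Our main idea is to replace this nonlinear projection by a fixed linear one. From time $1$ on, the density $p$ of $P_t$ lies between two positive constants, so we may estimate in $L^2(dz)$. Take $\epsilon=1$, write the Fokker--Planck equation as $\partial_tp=\dv(pv)$, and set $R=\log(p/\pi)$. Then
\[
 \nabla R=v+m,\qquad\text{where } m=(m_\X(x),m_\Y(y)).
\]
The field $m$ carries the whole nonlinearity. Let $\Sp$ be the orthogonal projection of $L^2(dz)$ onto the sums $f(x)+g(y)$. It commutes with derivatives and fixes $m$. Hence $\nabla(R-\Sp R)=v-\Sp v$, and the Poincar\'e inequality bounds $R-\Sp R$ by $v$. The marginal error $\Sp(p-\pi)$ is also bounded by $v$. The identity
\[
 \int R\,(p-\pi)=\int(R-\Sp R)(p-\pi)+\int R\,\Sp(p-\pi)
\]
then gives $\|p-\pi\|_2\le C\|v\|_2$. With this inequality, $H(P_t\mid\pi)$ plus a large multiple of the two marginal entropies decays exponentially.

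The preliminary steps also become shorter. The flux of~\eqref{eq:PLD} is globally Lipschitz in $L^1$, so one contraction gives both existence and uniqueness. One Gronwall argument gives the smoothing from $W_1$ to every $L^a$.

\subsection{Related literature}

The only fact about EOT that we use is the Gibbs form of the optimizer, for which we refer to~\cite{Nutz}. When $c$ is bounded and measurable, there are real-valued Borel functions $\phi,\psi$ with
\begin{equation}\label{eq:gibbs}
 \pi(dx,dy)=e^{\phi(x)+\psi(y)-c(x,y)/\epsilon}\mu(dx)\nu(dy).
\end{equation}

The projected Fisher information and the projected logarithmic Sobolev inequality come from~\cite{CLP}, where the inequality is proved on Euclidean space for quadratic cost, suitable marginals and $\epsilon$ above a threshold. A version of the dynamics for weak transport is studied in~\cite{SZ}.

The closest work is~\cite{FSZ}, which contains the only earlier proof of the theorem that we know. We use none of its results, but we borrow several ideas from it. The identity behind Lemma~\ref{lem:flux}, the use of Duhamel's formula for smoothing, and the exponents in Proposition~\ref{prop:smoothing} all appear in \cite[Proposition~2.5]{FSZ}. The entropy balance is justified by mollification in \cite{CLP,FSZ}, as it is here. The compactness proof of \cite[Proposition~3.4]{FSZ} shows that a limiting function is additive and then tests it against the marginal constraints. Our Proposition~\ref{prop:coercive} makes that step quantitative for bounded densities and allows arbitrary marginals. We do not recover their inequality for unbounded densities, and the theorem does not need it.

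Drifts given by conditional expectations also occur in the adaptive biasing force method. Treating marginal and conditional entropies together is the strategy of Leli\`evre, Rousset and Stoltz~\cite{LRS} for that method; see also~\cite{LMM}, and~\cite{CL} for two weakly coupled biasing forces. Well-posedness for such equations is studied in~\cite{JLR,Arnese}.

The remaining devices are classical. The projection $\Sp$ is that of Hoeffding~\cite{Hoeffding}. Solving a mild Fokker--Planck equation and then identifying its solution with the law of a linear SDE is a standard scheme~\cite{BIR}. Convolving Gaussian majorants is the mechanism of the parametrix method~\cite{Friedman}. Two-sided density bounds for bounded drifts are well known~\cite{Aronson,QZ}; we prove the case we need, obtaining the lower bound by the familiar combination of Girsanov's theorem and Jensen's inequality.

\subsection{Organization of the paper}
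Section~\ref{sec:wp} proves well-posedness, the smoothing estimate and the density bounds. Section~\ref{sec:static} contains the key inequality and constructs the Lyapunov functional. Section~\ref{sec:conv} differentiates this functional along the flow and deduces Theorem~\ref{thm:main}.

\subsection{Notation}
The time change $t\mapsto t/\epsilon$ replaces $(c,\epsilon)$ by $(c/\epsilon,1)$ and leaves $\pi$ unchanged. \emph{We therefore take $\epsilon=1$ from now on.} We normalize $dx$, $dy$ and $dz=dx\,dy$ to have mass one, which only shifts $U$ and $V$ by constants, and we identify measures with their densities. Assumption~\ref{ass} is in force throughout. The letter $C$ denotes constants that depend only on $\X,\Y,c,U,V$.

The norm of $L^a(dz)$ is $\|\cdot\|_a$, and $W_1\le W_2$ are the Wasserstein distances for the geodesic metric on the set $\Pc(\Z)$ of probability measures. For $g\in L^1(\Z)$ we put
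\[
 g_\X(x)=\int_\Y g(x,y)\,dy,\qquad g_\Y(y)=\int_\X g(x,y)\,dx,\qquad Mg=g+g_\X+g_\Y.
\]
The operator $M$ commutes with convolutions and has norm at most $3$ on every $L^a$. On vector fields, the subscripts $\X,\Y$ denote the two components instead. A field is \emph{split} if it has the form $(\xi_\X(x),\xi_\Y(y))$.

Let $h_t>0$ be the kernel of $e^{t\Delta}$ on $\Z$. It is a periodized Gaussian, and the corresponding bounds for the Gaussian give
\begin{equation}\label{eq:heat}
 |\nabla h_t|\le Ct^{-1/2}h_{2t}\quad(t>0),\qquad
 \|h_t\|_a\le Ct^{-\frac d2(1-\frac1a)}\quad(0<t\le1).
\end{equation}
Also $\|h_t\|_a$ is nonincreasing in $t$. For a vector field $G$ we write $\nabla h_t*G=\dv(h_t*G)$.

For any $q\in L^1(\Z)$, not necessarily nonnegative, define the split field $\cm[q]$ by
\[
 \cm_\X[q](x)=\frac{\int_\Y\nabla_xc\,|q|\,dy}{|q|_\X(x)},\qquad
 \cm_\Y[q](y)=\frac{\int_\X\nabla_yc\,|q|\,dx}{|q|_\Y(y)},
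\]
with value $0$ where the denominator is zero or infinite. The drift and the flux are
\[
 \bb[q]=\cm[q]-\nabla c-(\nabla U,\nabla V),\qquad F(q)=q\,\bb[q].
\]
There is a constant $K$ such that $|\bb[q]|\le K$ for all $q$.

\section{Well-posedness and regularization}\label{sec:wp}

We use the notion of solution of \cite[Definition~2.1]{FSZ}. The integrability condition imposed there holds automatically, because the drift is bounded.

\begin{definition}
A weak solution of~\eqref{eq:PLD} is a continuous adapted process $Z$ with $Z_0\sim P_0$, on a filtered probability space carrying a Brownian motion $B$, that satisfies~\eqref{eq:PLD} with the two conditional expectations replaced by progressively measurable processes that agree with them almost surely for almost every $t$.
\end{definition}

We recall two consequences of Girsanov's theorem \cite[Sections~3.5 and~5.3.B]{KS}. First, for bounded Borel $\beta$, the equation
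\begin{equation}\label{eq:linear}
 dZ_t=\beta_t(Z_t)\,dt+\sqrt2\,dB_t,\qquad Z_0\sim P_0,
\end{equation}
has a weak solution, unique in law. Second, an It\^o process with this noise and any bounded drift has a density $p_t$ at each $t>0$. We take the jointly Borel version $p_t=\liminf_nh_{1/n}*P_t$. Thus the weak solutions of~\eqref{eq:PLD} are exactly the solutions of~\eqref{eq:linear} for which $\beta_t=\bb[p_t]$ holds $dt\,dz$-almost everywhere. If $Z$ is one, then so is $(Z_{s+t})_{t\ge0}$, with initial law $P_s$.

For a solution of~\eqref{eq:linear} and smooth $\varphi$, It\^o's formula applied to $s\mapsto(h_{t-s}*\varphi)(Z_s)$ yields Duhamel's formula
\begin{equation}\label{eq:duhamel}
 p_t=h_t*P_0-\int_0^t\nabla h_{t-s}*(\beta_sp_s)\,ds,\qquad t>0.
\end{equation}

Finally, \eqref{eq:gibbs} and the marginal constraint give $e^{-\phi(x)}=\int e^{\psi(y)-c(x,y)}\nu(dy)$ almost everywhere. As $c$ is bounded, $e^\psi$ is $\nu$-integrable, and the right side is a positive $C^1$ function. So we may take $\phi\in C^1$, and differentiation gives $\nabla\phi=\cm_\X[\pi]$. The same applies to $\psi$. Therefore $\pi$ is a positive $C^1$ density and
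\begin{equation}\label{eq:stationary}
 \bb[\pi]=\nabla\log\pi,\qquad F(\pi)=\nabla\pi.
\end{equation}

\subsection{Weak existence and uniqueness}

\begin{lemma}\label{lem:flux}
There is a constant $L\ge K$ such that, for all $p,q\in L^1(\Z)$,
\begin{gather}
 \|F(p)-F(q)\|_1\le L\|p-q\|_1,\label{eq:lip}\\
 |\bb[p]-\bb[\pi]|+|F(p)-F(\pi)|\le C\,M|p-\pi|\quad\text{a.e.}\label{eq:pointwise}
\end{gather}
\end{lemma}

\begin{proof}
Since $\int(\nabla_xc-\cm_\X[p])\,|p|\,dy=0$, we have
\[
 |q|_\X\bigl(\cm_\X[q]-\cm_\X[p]\bigr)=\int_\Y(\nabla_xc-\cm_\X[p])\,(|q|-|p|)\,dy.
\]
Consequently
\begin{equation}\label{eq:means}
 |q|_\X\,\bigl|\cm_\X[p]-\cm_\X[q]\bigr|\le2\|\nabla c\|_\infty\,|p-q|_\X,
\end{equation}
and likewise in $y$. Now write $F(p)-F(q)=(p-q)\bb[p]+q(\cm[p]-\cm[q])$. Integrating~\eqref{eq:means} gives~\eqref{eq:lip} with $L=K+4\|\nabla c\|_\infty$. Taking $q=\pi$ in~\eqref{eq:means} gives~\eqref{eq:pointwise}, because $\pi$ is bounded and $\mu,\nu$ are bounded away from zero.
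\end{proof}

\begin{proposition}\label{prop:wp}
For each $P_0\in\Pc(\Z)$, equation~\eqref{eq:PLD} has a weak solution, unique in law.
\end{proposition}

\begin{proof}
Let $\mathcal X=L^1((0,\infty)\times\Z,\,e^{-\lambda t}dt\,dz)$. By~\eqref{eq:heat} and Fubini's theorem, the linear map $G\mapsto\int_0^t\nabla h_{t-s}*G_s\,ds$ has norm at most $C\int_0^\infty u^{-1/2}e^{-\lambda u}du$ in $\mathcal X$. Choose $\lambda$ so that this is at most $1/(2L)$. By~\eqref{eq:lip} and Banach's fixed point theorem, the equation
\begin{equation}\label{eq:mild}
 p_t=h_t*P_0-\int_0^t\nabla h_{t-s}*F(p_s)\,ds
\end{equation}
has exactly one solution $p\in\mathcal X$. Put $\beta_t=\bb[p_t]$. Since $|\beta|\le K\le L$, the linear equation~\eqref{eq:duhamel} also has exactly one solution in $\mathcal X$, and $p$ is that solution. Hence the solution of~\eqref{eq:linear} has densities $p_t$ for almost every $t$, and so it solves~\eqref{eq:PLD}.

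Conversely, the densities of any weak solution of~\eqref{eq:PLD} satisfy~\eqref{eq:mild}, so they coincide with $p$ in $\mathcal X$. That solution therefore solves~\eqref{eq:linear} with the same $\beta$, which determines its law.
\end{proof}

From now on $p_t$ is the density of this solution. It satisfies~\eqref{eq:mild} for every $t>0$.

\subsection{Wasserstein-to-density regularization}

\begin{proposition}\label{prop:smoothing}
For $1\le a\le\infty$ and $0<\tau\le1$,
\[
 \|p_\tau-\pi\|_a\le C\,\tau^{-\frac12-\frac d2(1-\frac1a)}\,W_1(P_0,\pi).
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be an optimal plan for $W_1(P_0,\pi)$, and let $u=u(z,z')\in\mathbb R^d$ be a Borel choice of shortest vector with $z'=z+u$. The positive measure $\kappa=\int\!\int_0^1|u|\,\delta_{z+su}\,ds\,d\gamma$ has mass $W_1(P_0,\pi)$. Integrating $\nabla h_t$ along segments gives $|h_t*(P_0-\pi)|\le|\nabla h_t|*\kappa$.

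By~\eqref{eq:stationary}, the constant path $\pi$ solves~\eqref{eq:mild} with initial law $\pi$. Subtract the two equations and use~\eqref{eq:heat} and~\eqref{eq:pointwise}. For $w_t=p_t-\pi$ we obtain the pointwise bound
\begin{equation}\label{eq:majorant}
 |w_t|\le Ct^{-1/2}h_{2t}*\kappa+C\int_0^t(t-s)^{-1/2}h_{2(t-s)}*M|w_s|\,ds.
\end{equation}
Fix $\delta>0$, put $T=\tau+\delta$, and define
\[
 e(t)=\bigl\|h_{2(T-t)}*|w_t|\bigr\|_a,\qquad0<t\le\tau.
\]
This function is bounded by $2\|h_{2\delta}\|_a$. Convolve~\eqref{eq:majorant} with $h_{2(T-t)}$ and take norms. With $\alpha=\|h_\tau\|_aW_1(P_0,\pi)\ge\|h_{2T}*\kappa\|_a$, the semigroup property and the properties of $M$ give
\[
 e(t)\le C\alpha t^{-1/2}+C\int_0^t(t-s)^{-1/2}e(s)\,ds.
\]
Insert this inequality into itself. As $\int_{s'}^t(t-s)^{-1/2}(s-s')^{-1/2}ds\le4$ and $t\le1$, we get $e(t)\le C\alpha t^{-1/2}+C\int_0^te(s)\,ds$. Gronwall's lemma yields $e(\tau)\le C\alpha\tau^{-1/2}$, with $C$ independent of $\delta$. As $\delta\downarrow0$, $h_{2\delta}*|w_\tau|\to|w_\tau|$ in $L^1$, so $\|w_\tau\|_a\le C\alpha\tau^{-1/2}$. We conclude by~\eqref{eq:heat}.
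\end{proof}

\subsection{Two-sided density bounds}

\begin{lemma}\label{lem:bounds}
There is $\theta\in(0,1)$, depending only on $\X,\Y,c,U,V$, such that $\theta\le\pi\le1/\theta$ and, for all $P_0$ and all $t\ge1$, $\theta\le p_t\le1/\theta$ almost everywhere.
\end{lemma}

\begin{proof}
By shifting time we may assume $t=1$. The upper bound is Proposition~\ref{prop:smoothing} with $a=\infty$, since $W_1\le\operatorname{diam}\Z$.

For the lower bound, put $\beta_s=\bb[p_s](Z_s)$. By Girsanov's theorem there is a probability measure $\Q$ under which $Z_s=Z_0+\sqrt2\,\tilde B_s$ on $[0,1]$, with $Z_0\sim P_0$ and $\tilde B$ a Brownian motion, and such that
\[
 \frac{d\Prob}{d\Q}=\exp\Bigl(N-\frac14\int_0^1|\beta_s|^2ds\Bigr)\ge e^{N-K^2/4},\qquad
 N=\frac1{\sqrt2}\int_0^1\beta_s\cdot d\tilde B_s.
\]
Let $\varphi>0$ be smooth with $\int\varphi\,dz=1$. Under $\Q$ the density of $Z_s$ is $h_s*P_0$, so $k:=\E^\Q[\varphi(Z_1)]\ge\min h_1>0$. By It\^o's formula,
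\[
 \varphi(Z_1)=(h_1*\varphi)(Z_0)+\sqrt2\int_0^1\nabla(h_{1-s}*\varphi)(Z_s)\cdot d\tilde B_s.
\]
It\^o's isometry, \eqref{eq:heat}, and the bound $h_{2-s}\le\|h_1\|_\infty$ give
\begin{align*}
 \bigl|\E^\Q[\varphi(Z_1)N]\bigr|
 &=\Bigl|\int_0^1\E^\Q\bigl[\beta_s\cdot\nabla(h_{1-s}*\varphi)(Z_s)\bigr]ds\Bigr|\\
 &\le C\int_0^1(1-s)^{-1/2}\int_\Z\varphi\,(h_{2-s}*P_0)\,dz\,ds\le C.
\end{align*}
Jensen's inequality for the probability measure $k^{-1}\varphi(Z_1)\,\Q$ now shows that
\[
 \int_\Z\varphi\,p_1\,dz\ge e^{-K^2/4}\,\E^\Q\bigl[\varphi(Z_1)e^N\bigr]\ge e^{-K^2/4}\,k\,e^{-C/k}.
\]
The right side is increasing in $k$, so it is bounded below by a positive constant independent of $\varphi$ and $P_0$. Since $\varphi$ is arbitrary, that constant is a lower bound for $p_1$.
\end{proof}

\section{Static estimates}\label{sec:static}

Fix $\theta$ as in Lemma~\ref{lem:bounds}. Let $\Pc_\theta$ be the set of probability densities $p\in H^1(\Z)$ with $\theta\le p\le1/\theta$. Their marginals obey the same bounds. For $p\in\Pc_\theta$ define
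\begin{equation}\label{eq:objects}
\begin{gathered}
 w=p-\pi,\qquad R=\log\frac p\pi,\qquad\ell(x,y)=\log\frac{p_\X(x)}{\mu(x)}+\log\frac{p_\Y(y)}{\nu(y)},\\
 v=\nabla\log p-\bb[p],\qquad m=\bb[p]-\bb[\pi].
\end{gathered}
\end{equation}
We write $\langle\xi,\eta\rangle_p=\int\xi\cdot\eta\;p\,dz$. The associated norm $\|\cdot\|_{L^2(p)}$ is equivalent to $\|\cdot\|_2$, uniformly over $\Pc_\theta$.

\subsection{A coercivity inequality}

\begin{lemma}\label{lem:structure}
For $p\in\Pc_\theta$, the fields $m$ and $\nabla\ell$ are split, $\nabla R=v+m$, and
\begin{equation}\label{eq:orth}
 \langle v,\xi\rangle_p=\langle\nabla\ell,\xi\rangle_p\qquad\text{for every split field }\xi\in L^2.
\end{equation}
In particular $\|\nabla\ell\|_{L^2(p)}\le\|v\|_{L^2(p)}$.
\end{lemma}

\begin{proof}
The fields $m=\cm[p]-\cm[\pi]$ and $\nabla\ell$ are split by definition, and $\nabla R=v+m$ by~\eqref{eq:stationary}. When $p\,\bb_\X[p]$ is integrated in $y$, the two terms containing $c$ cancel. Hence
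\[
 \int_\Y p\,v_\X\,dy=\nabla p_\X+p_\X\nabla U=p_\X\nabla_x\ell.
\]
This and the symmetric identity prove~\eqref{eq:orth}. For the last claim take $\xi=\nabla\ell$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:coercive}
For every $p\in\Pc_\theta$, we have $\|p-\pi\|_2\le C\|v\|_{L^2(p)}$.
\end{proposition}

\begin{proof}
We use the Poincar\'e inequality $\|g-\int g\|_2\le C\|\nabla g\|_2$ on $\Z$, and the elementary bounds
\begin{equation}\label{eq:log}
 \theta(s-s')^2\le(s-s')\log\frac s{s'},\qquad\Bigl|\log\frac s{s'}\Bigr|\le\frac{|s-s'|}\theta,\qquad s,s'\in[\theta,1/\theta].
\end{equation}
Let $\Sp g=g_\X+g_\Y-\int g$. This is the orthogonal projection of $L^2(dz)$ onto the sums of a function of $x$ and a function of $y$. It preserves integrals and commutes with partial derivatives. We apply it to vector fields coordinate by coordinate.

\smallskip
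\noindent\emph{Step 1: the non-additive part of $R$.} Each coordinate of $m$ depends on $x$ alone or on $y$ alone, so $\Sp m=m$. Therefore $\nabla(R-\Sp R)=v-\Sp v$. As $R-\Sp R$ has mean zero,
\begin{equation}\label{eq:step1}
 \|R-\Sp R\|_2\le C\|v-\Sp v\|_2\le C\|v\|_2.
\end{equation}

\noindent\emph{Step 2: the additive part of $w$.} We have $\Sp w=w_\X+w_\Y$, where $w_\X=p_\X-\mu$ and $w_\Y=p_\Y-\nu$ have mean zero. By~\eqref{eq:log} and the Poincar\'e inequality,
\[
 \theta\|\Sp w\|_2^2\le\int_\X w_\X\log\frac{p_\X}\mu\,dx+\int_\Y w_\Y\log\frac{p_\Y}\nu\,dy
 =\int_\Z\ell\,\Sp w\,dz\le C\|\nabla\ell\|_2\|\Sp w\|_2.
\]
Lemma~\ref{lem:structure} then gives
\begin{equation}\label{eq:step2}
 \|\Sp w\|_2\le C\|v\|_2.
\end{equation}

\noindent\emph{Step 3: conclusion.} Since $\Sp$ is self-adjoint, \eqref{eq:log}, \eqref{eq:step1} and~\eqref{eq:step2} give
\[
 \theta\|w\|_2^2\le\int Rw=\int(R-\Sp R)\,w+\int R\,\Sp w\le C\|v\|_2\|w\|_2,
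\]
where we used $|R|\le|w|/\theta$ in the second term.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:structure}, $v-\nabla\ell$ is the component of $\nabla R$ orthogonal in $L^2(p)$ to the split fields. So $\|v\|^2_{L^2(p)}$ is the projected Fisher information of~\cite{CLP} plus the relative Fisher informations of the two marginals. When $p\in\Pc_\theta$ is a coupling of $\mu$ and $\nu$, Proposition~\ref{prop:coercive} thus yields the projected logarithmic Sobolev inequality. This observation is not used below.
\end{remark}

\subsection{The Lyapunov functional}

By~\eqref{eq:pointwise} and Proposition~\ref{prop:coercive}, there is a constant $\Lambda>0$, depending only on $\X,\Y,c,U,V$, such that
\begin{equation}\label{eq:Lambda}
 \|m\|_{L^2(p)}^2\le C\|w\|_2^2\le2\Lambda\|v\|_{L^2(p)}^2,\qquad p\in\Pc_\theta.
\end{equation}
Define
\[
 \Lc(p)=H(p\mid\pi)+\Lambda\bigl(H(p_\X\mid\mu)+H(p_\Y\mid\nu)\bigr),\qquad
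 \Dc(p)=\langle\nabla R+\Lambda\nabla\ell,\,v\rangle_p.
\]
The inequality $\log s\le s-1$ gives $H(q\mid q')\le\int(q-q')^2/q'$. Applying this to the three entropies, we see that every probability density $p$ satisfies
\begin{equation}\label{eq:sandwich}
 H(p\mid\pi)\le\Lc(p)\le C\|p-\pi\|_2^2.
\end{equation}

\begin{proposition}\label{prop:gap}
There is $r>0$, depending only on $\X,\Y,c,U,V$, such that $\Dc(p)\ge r\Lc(p)$ for all $p\in\Pc_\theta$.
\end{proposition}

\begin{proof}
Use $\nabla R=v+m$, and apply~\eqref{eq:orth} to $\xi=m$ and $\xi=\nabla\ell$. Completing the square and using~\eqref{eq:Lambda}, we find
\[
 \Dc(p)=\|v\|_{L^2(p)}^2+\langle m,\nabla\ell\rangle_p+\Lambda\|\nabla\ell\|_{L^2(p)}^2
 \ge\|v\|_{L^2(p)}^2-\frac{\|m\|_{L^2(p)}^2}{4\Lambda}\ge\frac12\|v\|_{L^2(p)}^2.
\]
Proposition~\ref{prop:coercive} and~\eqref{eq:sandwich} give $\Lc(p)\le C\|v\|^2_{L^2(p)}$, which finishes the proof.
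\end{proof}

\section{Exponential convergence}\label{sec:conv}

\subsection{Entropy dissipation}

\begin{lemma}\label{lem:dissipation}
For almost every $s\ge1$ we have $p_s\in\Pc_\theta$. The function $s\mapsto\Dc(p_s)$ is locally integrable on $[1,\infty)$, and
\[
 \Lc(p_t)=\Lc(p_1)-\int_1^t\Dc(p_s)\,ds,\qquad t\ge1.
\]
\end{lemma}

\begin{proof}
For $\delta>0$ and $s\ge1$ put $p^\delta_s=h_\delta*p_s$ and $F^\delta_s=h_\delta*F(p_s)$. By Lemma~\ref{lem:bounds}, $p^\delta_s\in\Pc_\theta$ and $|F^\delta_s|\le K/\theta$. It\^o's formula for the test function $h_\delta(z-\cdot)$ shows that $s\mapsto p^\delta_s(z)$ is Lipschitz, uniformly in $z$, with
\begin{equation}\label{eq:mollified}
 \partial_sp^\delta=\dv(\nabla p^\delta-F^\delta).
\end{equation}
Multiplying by $2p^\delta$ and integrating by parts gives
\[
 \frac d{ds}\|p^\delta\|_2^2=-2\|\nabla p^\delta\|_2^2+2\int\nabla p^\delta\cdot F^\delta\,dz\le-\|\nabla p^\delta\|_2^2+K^2/\theta^2.
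\]
So $\nabla p^\delta$ is bounded in $L^2([1,t]\times\Z)$ uniformly in $\delta$, and $\nabla p$ belongs to that space. This proves the first two claims.

Let $R^\delta$ and $\ell^\delta$ be defined from $p^\delta$ by~\eqref{eq:objects}. Because $\int\partial_sp^\delta\,dz=0$, we have $\frac d{ds}\Lc(p^\delta)=\int(R^\delta+\Lambda\ell^\delta)\,\partial_sp^\delta\,dz$. By~\eqref{eq:mollified},
\begin{equation}\label{eq:balance}
 \Lc(p^\delta_t)=\Lc(p^\delta_1)-\int_1^t\!\!\int_\Z(\nabla R^\delta+\Lambda\nabla\ell^\delta)\cdot(\nabla p^\delta-F^\delta)\,dz\,ds.
\end{equation}
As $\delta\downarrow0$, the functions $p^\delta$, $\nabla p^\delta$ and $F^\delta$ converge in $L^2([1,t]\times\Z)$ to $p$, $\nabla p$ and $F(p)$. The marginals of $p^\delta$ and their gradients converge likewise. All these densities lie in $[\theta,1/\theta]$, so $\nabla R^\delta\to\nabla R$ and $\nabla\ell^\delta\to\nabla\ell$ in the same space. For each fixed $s\ge1$, bounded convergence gives $\Lc(p^\delta_s)\to\Lc(p_s)$. Since $\nabla p-F(p)=pv$, the limit of~\eqref{eq:balance} is the asserted identity.
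\end{proof}

\subsection{Proof of the convergence rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Well-posedness is Proposition~\ref{prop:wp}. For $0<t\le1$, \eqref{eq:sandwich} and Proposition~\ref{prop:smoothing} with $a=2$ give
\begin{equation}\label{eq:short}
 H(P_t\mid\pi)\le\Lc(p_t)\le C\,t^{-1-d/2}\,W_1(P_0,\pi)^2.
\end{equation}
On $[1,\infty)$, Lemma~\ref{lem:dissipation} and Proposition~\ref{prop:gap} show that $\Lc(p_t)$ is locally absolutely continuous with $\frac d{dt}\Lc(p_t)\le-r\Lc(p_t)$ almost everywhere. Using~\eqref{eq:short} at time $1$, we obtain
\[
 H(P_t\mid\pi)\le\Lc(p_t)\le e^{-r(t-1)}\Lc(p_1)\le Ce^{-r(t-1)}W_1(P_0,\pi)^2,\qquad t\ge1.
\]
These two bounds prove~\eqref{eq:rate} for $\epsilon=1$. Undoing the time change only alters $r$ and $C$. The last assertion follows from $W_1\le W_2$.
\end{proof}

\section*{AI statement}
This paper, including its proofs, was written by an AI system.

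\end{document}
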